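\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\begin{document}

\title[Closures of orbits in $\theta$-representations]
{Deciding the closure ordering for all orbits of $\theta$-representations in polynomial time}
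\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g=\bigoplus\g_i$ be a simple complex Lie algebra graded by $\Z$ or $\Z/m\Z$. We show that the inclusion $G_0y\subset\overline{G_0x}$ can be decided deterministically in polynomial time for arbitrary $x,y\in\g_1$. This rests on an explicit description of all orbit closures for all classical $\theta$-groups. In every type, we also compare nilpotent orbits by a closed formula in their characteristics.
\end{abstract}
\maketitle

\section{Introduction}

Once the orbits of a linear action are known, the next question is which of them degenerate to which. For general reductive groups this question is NP-hard \cite{BILPS}. Vinberg's $\theta$-groups \cite{V76,V79} form a large class of actions for which one may hope for a complete answer.

Let $G$ be a connected simple complex algebraic group, and let $\g=\bigoplus\g_i$ be a grading of its Lie algebra by $\Z$ or $\Z/m\Z$, given by an automorphism $\theta$. The connected subgroup $G_0$ with Lie algebra $\g_0$ acts on $\g_1$, and this action is the \emph{$\theta$-representation}. We call it \emph{classical} if $\g$ is classical and $\theta$ does not induce a triality of $D_4$. Up to isomorphism, only finitely many $\theta$-representations are not classical.

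De Graaf, Vinberg and Yakimova \cite{GVY} found an algorithm that compares two nilpotent orbits $G_0e$ and $G_0e'$. Let $h$ be a characteristic of $e$ and $W_0$ the Weyl group of $G_0$. By \cite[Proposition~3.1]{GVY}, $e'\in\overline{G_0e}$ if and only if $G_0e'$ meets one of certain linear subspaces indexed by $W_0h$. An inclusion is found by random sampling. A non-inclusion may require a search through $W_0h$, whose size can be exponential in the rank, and the computation of ranks of matrices over function fields.

In this paper we remove the search, the random choices, the function fields, and the restriction to nilpotent orbits. We prove that \emph{for all $\theta$-representations and all $x,y\in\g_1$, the relation $y\in\overline{G_0x}$ is decidable in deterministic polynomial time} (Theorem~\ref{thm:poly}). The content of this statement lies in the classical series, where \emph{we describe all orbit closures explicitly, for all gradings} (Theorem~\ref{thm:main}). Even for nilpotent orbits, such a description is noted as missing in \cite{GVY}. For nilpotent orbits the answer consists of rank inequalities and at most two sign conditions. Each sign condition says that two explicit Lagrangian subspaces belong to the same family. For other orbits one may also have to compare a Pfaffian or a determinant.

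For the finitely many non-classical representations, polynomial time holds for a formal reason, and we do not obtain a description by ranks. However, in every type the search of \cite{GVY} can be replaced by one rational number, computed from the two characteristics and the weights (Theorem~\ref{thm:formula}). This is an application of the positivity principle of Feh\'er and Patakfalvi \cite{FP}. For $\Z$-gradings, the closure ordering can also be extracted from Lusztig's algorithm for intersection cohomology \cite{Lu06}.

Several classical cases have been treated before. The adjoint case is due to Gerstenhaber \cite{Ge} and Hesselink \cite{He}, and inner automorphisms of $\mathfrak{sl}_N$ to Kempken \cite{Ke}. In the other cases $G_0$ acts as the identity component of a group of isometries $K$, which may have two or four components. Closures of nilpotent $K$-orbits were found by Djokovi\'c \cite{Dj} and Ohta \cite{Oh} for $m=2$, and by Boos and Cerulli Irelli \cite{BC} for $\Z$-gradings; see also \cite{KLR,Be}. The passage from $K$ to $G_0$ is a separate problem. For $\SO_p\times\SO_q$ it was the subject of a conjecture of Djokovi\'c, Lemire and Sekiguchi \cite{DLS}, proved by Djokovi\'c and Litvinov \cite{DL}. Of these results we use only those about general linear groups.

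The proof has three steps. In Section~\ref{sec:forms} we encode a nilpotent element by an infinite periodic bilinear form, and find the closures of $K$-orbits by induction over simple reflections. The encoding is modelled on Lusztig's treatment of the cyclic quiver \cite[\S11]{Lu90}, and the induction on the work of Richardson and Springer \cite{RS}. A related translation for $\Z$-gradings is in \cite{KLR}, and the affine orbits in the background are studied in \cite{CY,To}. In Section~\ref{sec:signs} we pass to the connected group. We show that a sign is either preserved by a continuously varying Lagrangian subspace, or lost at an intermediate orbit, and that the two signs can be lost independently. Section~\ref{sec:all} deals with arbitrary elements.

\section{Preliminaries}

\subsection{Periodic spaces.}
Fix an integer $n\ge1$ and signs $\varepsilon,\eta$, and let $I$ be $\Z$ or $\frac12+\Z$. A \emph{periodic space} is a sum $V=\bigoplus_{a\in I}V_a$ of finite-dimensional spaces, with an automorphism $T$ of degree $n$ and a non-degenerate bilinear form, such that $(V_a,V_b)=0$ for $a+b\neq0$ and
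\begin{equation}\label{eq:form}
(u,v)=\varepsilon(v,u),\qquad (Tu,v)=\eta(u,Tv).
\end{equation}
Let $\X$ be the space of self-adjoint operators of degree $1$ commuting with $T$. Let $K$ be the group of isometries of degree $0$ commuting with $T$; it acts on $\X$ by conjugation. Put $N=\dim V_{a+1}+\dots+\dim V_{a+n}$.

The numbers $0$ and $n/2$ are called \emph{poles}. Put $(u,v)_0=(u,v)$ and $(u,v)_{n/2}=(u,T^{-1}v)$. The form $(\,,)_p$ pairs $V_a$ with $V_{2p-a}$ and is $\varepsilon_p$-symmetric, where $\varepsilon_0=\varepsilon$ and $\varepsilon_{n/2}=\varepsilon\eta$. Lowering all degrees by $n/2$ and using $(\,,)_{n/2}$ interchanges the poles without changing $K$ or $\X$. Thus the two poles play symmetric roles.

A pole $p$ is \emph{orthogonal} if $p\in I$, $\varepsilon_p=1$ and $V_p\ne0$. The group $K$ is the product of the $\GL(V_a)$ with $0<a<n/2$ and the isometry groups of the $V_p$ for the poles $p\in I$. Hence $K/K^\circ$ is a product of groups $\{1,\delta_p\}$, one for each orthogonal pole. We write $\det_p$ for the determinant on $V_p$.

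The next lemma restates the description of classical $\theta$-groups in \cite{V76}.

\begin{lem}\label{lem:model}
Consider a classical $\theta$-representation that does not come from an inner automorphism of $\mathfrak{sl}_N$. Then, for some periodic space, $G_0$ acts on $\g_1$ as $K^\circ$ acts on $\X$ or on a hyperplane of $\X$.
\end{lem}
\begin{proof}
A $\Z$-grading can be reduced modulo a large integer without changing $\g_0$ and $\g_1$. So let $\theta$ have order $m$ and act on $\g_1$ by $\omega=\exp(2\pi\sqrt{-1}/m)$.

If $\g$ is the orthogonal or symplectic algebra of $(W,\beta)$, then $\theta=\Ad g$ for an isometry $g$. Put $n=m$ and $\gamma=-1$. If $\theta$ is an outer automorphism of $\mathfrak{sl}(W)$, then $\beta(xu,v)=-\beta(u,\theta(x)v)$ for some non-degenerate bilinear form $\beta$. The equation $\beta(v,u)=\beta(u,gv)$ defines an isometry $g$ with $\theta^2=\Ad g$. Put $n=m/2$ and $\gamma=-\omega$.

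In both cases $g^n$ is a scalar isometry, so $g^n=\pm1$. Take $I=\Z$ or $I=\frac12+\Z$ accordingly. Let $V_a$ be a copy of the eigenspace of $g$ with eigenvalue $\exp(2\pi\sqrt{-1}a/n)$, and let $T\colon V_a\to V_{a+n}$ be the identity. Fix $\gamma^{1/2}$ and put $(u,v)=\gamma^{-a}\beta(u,v)$ for $u\in V_a$, $v\in V_{-a}$. Then \eqref{eq:form} holds with $\eta=\gamma^{-n}=\pm1$ and $\varepsilon=\pm(-1)^{2a}$, the minus sign occurring for symplectic $\g$. The group $K$ consists of the isometries of $\beta$ commuting with $g$. The space $\X$ consists of the operators of degree $1$ with $\beta(xu,v)=\gamma\beta(u,xv)$, and $\g_1$ is its traceless part.
\end{proof}

\subsection{Strings.}
For $z\in\X$ and $a\le b$ put $r_z(a,b)=\rank(z^{b-a}\colon V_a\to V_b)$. This function is invariant under the group $\Gamma$ generated by the reflections
$$(a,b)\mapsto(-b,-a),\qquad (a,b)\mapsto(n-b,n-a).$$
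A nilpotent $z$ has a homogeneous Jordan basis permuted by $T$. A Jordan chain with degrees $a,a+1,\dots,b$ will be called a \emph{string} $[a,b]$, with \emph{centre} $(a+b)/2$. Let $\mu_z(a,b)$ be the number of such strings; it is $0$ for $a>b$. For a function $f$ on $I^2$ put
$$\square f(a,b)=f(a,b)-f(a-1,b)-f(a,b+1)+f(a-1,b+1).$$
For $a\le b$ we have $r_z(a,b)=\sum_{a'\le a,\,b'\ge b}\mu_z(a',b')$ and $\mu_z(a,b)=\square r_z(a,b)$. The following facts are standard, cf.\ \cite{DW}.

\begin{lem}\label{lem:class}
{\rm(a)} If $z,z'\in\X$ are conjugate by an automorphism of degree $0$ commuting with $T$, then they are $K$-conjugate. In particular, a nilpotent $K$-orbit is determined by $r_z$.

{\rm(b)} A $\Gamma$-invariant function $\mu\colon I^2\to\Z_{\ge0}$ supported on $\{a\le b\}$ equals $\mu_z$ for some nilpotent $z\in\X$ if and only if $\sum_{a\le k\le b}\mu(a,b)=\dim V_k$ for all $k$, and $\mu(a,b)$ is even whenever $(a+b)/2$ is a pole $p$ with $\varepsilon_p=-1$.

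{\rm(c)} If a nilpotent $z$ has a string centred at an orthogonal pole $p$, then its stabiliser meets the component $\delta_p$ of $K$.
\end{lem}
\begin{proof}
(a) Let $z'=gzg^{-1}$, and let $g^*$ be the adjoint of $g$. Then $g^*g$ commutes with $z$. Choose a square root $q$ of $g^*g$ that is a polynomial in $g^*g$. Then $gq^{-1}$ lies in $K$ and takes $z$ to $z'$.

(b) If $a+b=2p$, the form $(u,z^{b-a}v)_p$ on $V_a$ is $\varepsilon_p$-symmetric of rank $r_z(a,b)$, and $r_z(a-1,b)=r_z(a,b+1)$. This gives the parity condition.

Conversely, let $M$ have a basis $T^kz^iv$ with $k\in\Z$ and $0\le i\le b-a$, where $v$ has degree $a$ and $z^{b-a+1}v=0$. The sum of $M$ and its graded dual is a periodic space, if $z$ and $T$ act on the dual as $z^t$ and $\eta T^t$. If $a+b=2p$ and $\varepsilon_p=1$, then $M$ itself is a periodic space: let $(T^kz^iv,T^lz^jv)_p$ be $\eta^k$ when $k+l=0$ and $i+j=b-a$, and $0$ otherwise. An orthogonal sum of such pieces realises $\mu$. It is isomorphic to $V$ as a periodic space, because its components have the same dimensions.

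(c) By (a) and the construction in (b), $V$ has a $z$-stable orthogonal summand $M$ centred at $p$. Since $\dim M_p$ is odd and $\dim M_{p\pm n/2}$ is even, we can take $-1$ on $M$ and $1$ on $M^\perp$.
\end{proof}

\section{Criteria for inclusion}

\subsection{A formula for all types.}
Let $T_0\subset G_0$ be a maximal torus with Lie algebra $\h_0$. Let $\Phi_0$ be the set of roots of $\g_0$, and $\Psi$ the multiset of weights of $\g_1$. A nilpotent $e\in\g_1$ lies in an $\mathfrak{sl}_2$-triple $(h,e,f)$ with $h\in\g_0$ and $f\in\g_{-1}$ \cite{V79}. After conjugation, the \emph{characteristic} $h$ lies in $\h_0$. For regular $\xi\in\h_0$ put
$$
F_h(\xi)=\sum_{k\in W_0h}\ \frac{\prod_{\psi\in\Psi,\ \psi(k)<2}\,(2-\psi(\xi))}{\prod_{\alpha\in\Phi_0,\ \alpha(k)>0}\,\alpha(\xi)}.
$$

\begin{thm}\label{thm:formula}
Let $\OO$ and $\OO'$ be nilpotent orbits of any $\theta$-representation, with characteristics $h,h'\in\h_0$. Then $F_h$ is a polynomial. Moreover, $F_h(h')>0$ if $\OO'\subset\overline\OO$, and $F_h(h')=0$ otherwise.
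\end{thm}
\begin{proof}
Let $(h,e,f)$ and $(h',e',f')$ be the triples. Let $\mathfrak p\subset\g_0$ and $U\subset\g_1$ be the sums of the eigenspaces of $h$ with eigenvalues $\ge0$ and $\ge2$, respectively, and let $P$ be the parabolic subgroup with Lie algebra $\mathfrak p$. By $\mathfrak{sl}_2$-theory, $[\mathfrak p,e]=U$ and $\mathfrak p$ contains the centraliser of $e$ in $\g_0$. Hence the proper map $G_0\times^PU\to\g_1$ is generically finite onto $\overline\OO$.

Let $(t,c)\in T_0\times\C^\times$ act on $\g_1$ by $c^2t^{-1}$. Equivariant cohomology classes of $\g_1$ are polynomials on $\h_0\oplus\C$. By the localisation formula on $G_0/P$, the push-forward of the class of $G_0\times^PU$ takes the value $F_h(\xi)$ at $(\xi,1)$. This push-forward is a positive multiple of $[\overline\OO]$.

Let $\mathcal S=e'+\{v\in\g_1\mid[f',v]=0\}$. The one-parameter subgroup generated by $(h',1)$ fixes $e'$ and acts on $\mathcal S$ with positive weights. The slice $\mathcal S$ is transversal to the $G_0$-orbits near $e'$, and hence everywhere by contraction. So $[\overline\OO]$ restricts to the equivariant class of $\overline\OO\cap\mathcal S$ in $\mathcal S$. Again by contraction, this intersection is non-empty exactly when $e'\in\overline\OO$. Finally, the class of a non-empty invariant subvariety of a representation of a torus is a non-empty sum of products of weights \cite[Theorem~4.2]{FP}. Here all the weights are positive.
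\end{proof}

To evaluate $F_h(h')$, substitute $\xi=h'+t\xi_0$ with $\xi_0$ regular, and add the constant terms of the Laurent expansions of the summands at $t=0$.

\subsection{The classical types.}
Let $V$ be a periodic space and $z\in\X$. The Fitting decomposition $V=V'(z)\oplus V''(z)$, with $z$ nilpotent on $V'(z)$ and invertible on $V''(z)$, is orthogonal. The operator $X_z=T^{-1}z^n$ has degree $0$, and its adjoint is $\eta X_z$. For $\lambda\ne0$, the number $\kappa_z(\lambda,i)=\dim\bigl(\ker(X_z-\lambda)^i\cap V_a\bigr)$ does not depend on $a$. We write
$$y\preceq x\quad\text{if}\quad r_y\le r_x\ \text{ and }\ \kappa_y\ge\kappa_x.$$
For nilpotent elements this just means $r_y\le r_x$. In general, the first inequality gives $\dim V''_a(y)\le\dim V_a''(x)$, and the second gives the reverse inequality. It follows that the generalised eigenspaces of $X_x$ and $X_y$ on each $V_a$ have the same dimensions.

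Fix a pair $y\preceq x$ and an orthogonal pole $p$. For $z\in\X$ put
$$L_p(z)=\sum\ \im z^i\cap\ker z^j\cap V_p,$$
where the sum is over all $i\ge j\ge0$ such that $r_x(p-i,p+j)=r_y(p-i,p+j)$. If $\eta=-1$, put $\widehat L_p(z)=L_p(z)$. If $\eta=1$, put
$$\widehat L_p(z)=L_p(z)+\sum\ \im(X_z-\lambda)^i\cap\ker(X_z-\lambda)^j\cap V_p,$$
where the sum is over all $\lambda\ne0$ and $i\ge j\ge0$ such that $\kappa_x(\lambda,i+j)=\kappa_y(\lambda,i+j)$.

These subspaces are isotropic. Indeed, take two pairs $(i,j)$ and $(i',j')$ with $j\le j'$. Then $j\le i'$, so $\ker z^j\perp\im z^{i'}$. For $\eta=1$ the same applies to $X_z-\lambda$, and different generalised eigenspaces are orthogonal. An isotropic subspace of exactly half the dimension is called \emph{Lagrangian}. Such subspaces of $V_p$ form two families, interchanged by $\delta_p$.

We call $p$ \emph{rigid} for the pair $(x,y)$ if $L_p(y)$ is Lagrangian in $V'_p(y)$. Fix a volume form $\vol_p$ on $V_p$. If $L_p(z)$ is Lagrangian in $V_p'(z)$, choose a basis $l_1,\dots,l_k$ of it, and vectors $l_1^*,\dots,l_k^*\in V'_p(z)$ dual to this basis under $(\,,)_p$. Then
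\begin{equation}\label{eq:vol}
\vol_p(l_1,\dots,l_k,l_1^*,\dots,l_k^*,\,\cdot\,,\dots,\,\cdot\,)
\end{equation}
is a volume form on $V_p''(z)$, independent of the choices.

\begin{thm}\label{thm:main}
Let $x,y\in\X$.

{\rm(i)} We have $y\in\overline{Kx}$ if and only if $y\preceq x$. In that case $L_p(x)$ is Lagrangian in $V'_p(x)$ for every rigid pole $p$.

{\rm(ii)} We have $y\in\overline{K^\circ x}$ if and only if $y\preceq x$ and the following conditions hold.
\begin{itemize}
\item[(A)] If $p$ is an orthogonal pole and $\widehat L_p(y)$ is Lagrangian in $V_p$, then $\widehat L_p(x)$ is a Lagrangian subspace of the same family.
\item[(B)] If $x$ is not nilpotent, $\eta=-1$ and $p$ is rigid, then the Pfaffian of the form $(X_zu,v)_p$ on $V''_p(z)$ is the same for $z=x$ and $z=y$.
\item[(C)] If $x$ is not nilpotent and both poles are rigid, then the determinant of the map $z^{n/2}\colon V''_0(z)\to V''_{n/2}(z)$ is the same for $z=x$ and $z=y$.
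\end{itemize}
In {\rm(B)} and {\rm(C)} the volume forms \eqref{eq:vol} are used.
\end{thm}

We prove necessity now. Sufficiency takes up Sections~\ref{sec:forms}--\ref{sec:all}.

\begin{lem}\label{lem:nec}
If $y\in\overline{Kx}$, then $y\preceq x$ and $L_p(x)$ is Lagrangian in $V'_p(x)$ for every rigid $p$. If $y\in\overline{K^\circ x}$, then {\rm(A)--(C)} hold.
\end{lem}
\begin{proof}
Let $z_\nu\in Kx$ tend to $y$. Semicontinuity of rank gives $y\preceq x$. Each summand of $L_p(z)$ equals $z^i(\ker z^{i+j}\cap V_{p-i})$. For the pairs $(i,j)$ that occur, the kernel has the same dimension for $z_\nu$ and for $y$, so the kernels converge. Thus every vector of $L_p(y)$ is a limit of vectors of $L_p(z_\nu)$. If $p$ is rigid, it follows that the isotropic subspaces $L_p(z_\nu)\subset V'_p(z_\nu)$ are Lagrangian and tend to $L_p(y)$. The same argument applies to $\widehat L_p$ in (A). Also, $V'_p(z_\nu)$ and $V''_p(z_\nu)$ tend to $V'_p(y)$ and $V''_p(y)$. So the family, the Pfaffian and the determinant pass to the limit, and all three are constant on $K^\circ x$.
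\end{proof}

\section{Periodic forms}\label{sec:forms}

Let $E$ have a basis $e_i$, $i\in\Z$. Put $Te_i=e_{i+N}$, and let $E_i$ be the span of the $e_k$ with $k\le i$. In this section a \emph{form} is a bilinear form $A$ on $E$ that satisfies \eqref{eq:form} and has $A(e_i,e_j)=0$ for $i+j\ll0$. Let $\rho_A(i,j)$ be its rank on $E_i\times E_j$, which is finite. The function $\rho=\rho_A$ is symmetric, satisfies $\rho(i+N,j)=\rho(i,j+N)$, and has increments $0$ or $1$ in each variable. Therefore
\begin{equation}\label{eq:minmax}
\max\{\rho(i-1,j),\,\rho(i+1,j)-1\}\le\rho(i,j)\le\min\{\rho(i-1,j)+1,\,\rho(i+1,j)\}.
\end{equation}
Call $A$ \emph{$i$-minimal} if the left inequality is an equality for all $j$, and \emph{$i$-maximal} if the right one is. These notions depend only on $i$ modulo $N$.

Let $w(i)$ be the least $j$ with $\rho(i,j)>\rho(i-1,j)$, or $\infty$ if there is none. This inequality persists for all larger $j$, since a row that is independent of the earlier rows stays so when columns are added. So $A$ is $i$-minimal if $w(i)\ge w(i+1)$, and $i$-maximal otherwise. If $N=1$, then $w(i+1)=w(i)-1$ and every form is $i$-minimal.

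If $A$ is $i$-minimal for all $i_0<i<i_1$, then $\rho(\,\cdot\,,j)$ is convex on $[i_0,i_1]$, and on that interval
\begin{equation}\label{eq:convex}
\rho(i,j)=\max\{\rho(i_0,j),\ \rho(i_1,j)-(i_1-i)\}.
\end{equation}
For an arbitrary form, \eqref{eq:convex} holds with the sign $\ge$.

For $N\ge2$, let $S_i\cong\SL_2$ act on $\langle e_i,e_{i+1}\rangle$ and on its translates, commuting with $T$ and fixing the other basis vectors. Its action on forms preserves $\rho(k,l)$ for $k,l\not\equiv i\pmod N$.

\begin{lem}\label{lem:min}
Let $N\ge2$.

{\rm(a)} Suppose that $\rho_B(k,l)\le\rho_A(k,l)$ for all $k,l\not\equiv i$. If $B$ is $i$-minimal or $A$ is $i$-maximal, then $\rho_B\le\rho_A$ everywhere.

{\rm(b)} Every $S_i$-orbit contains an $i$-minimal form.
\end{lem}
\begin{proof}
(a) By \eqref{eq:minmax}, the inequality holds when $k\equiv i$ and $l\not\equiv i$. By symmetry, it holds when $k\not\equiv i$ and $l\equiv i$. Applying \eqref{eq:minmax} once more gives the case $k\equiv l\equiv i$.

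(b) Acting by $S_i$ amounts to keeping the form and replacing $E_i/E_{i-1}$ by an arbitrary line $\ell$ in the plane $H=E_{i+1}/E_{i-1}$, with $E_{i+kN}=T^kE_i$. Let $H_j$ be the image of $E_{i+1}\cap E_j^\perp$ in $H$. We have $\rho(i+1,j)-\rho(i-1,j)=2-\dim H_j$, and $\rho(i,j)=\rho(i-1,j)$ exactly when $\ell\subset H_j$. So we need an $\ell$ contained in every non-zero $H_j$.

The spaces $H_j$ decrease with $j$, by at most one dimension at a time. They equal $H$ for $j\ll0$, and they do not depend on $\ell$ for $j\not\equiv i$. If some $H_j$ with $j\not\equiv i$ is a line, take it as $\ell$. If all of these spaces equal $H$, take any $\ell$. Otherwise $H_{j-1}=H$ and $H_{j+1}=0$ for some $j=i+kN$. Then
$$(E_{i+1}\cap E_{j-1}^\perp)\big/(E_{i+1}\cap E_{j+1}^\perp)$$
has dimension at most $2$ and maps onto $H$. Hence it is isomorphic to $H$, and the form pairs it with $E_{j+1}/E_{j-1}=T^kH$. A complex binary quadratic form has a non-trivial zero, so we can choose $\ell$ orthogonal to $T^k\ell$. Then $\ell\subset H_j$.
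\end{proof}

We say that $A$ has \emph{index} $c$ if $\rho_A(i,j)=i+j-c$ for $i+j\gg0$. Then $\rho_A(i,j)\ge\max\{0,i+j-c\}$ everywhere. The sum of the differences between the two sides, over $1\le i\le N$ and all $j$, is finite. We call it the \emph{excess} of $A$.

Suppose that such an $A$ is not $i$-minimal, and choose $g\in S_i$ with $gA$ $i$-minimal. By \eqref{eq:minmax}, $gA$ has index $c$. By Lemma~\ref{lem:min}(a), $\rho_{gA}\le\rho_A$. These functions are different, so $gA$ has smaller excess.

\begin{prop}\label{prop:family}
Let $A$ be a form of index $c$, and let $\rho_B\le\rho_A$. Then there are forms $A_t$, $t\in\C$, with entries polynomial in $t$, such that $A_0=B$, $A_1=A$, and $\rho_{A_t}\le\rho_A$ for all $t$.
\end{prop}
\begin{proof}
We use induction on the excess of $A$. If $A$ is $i$-minimal for all $i$, then $\rho_A(i,j)=\max\{0,i+j-c\}$ by \eqref{eq:convex}. The condition $\rho_C\le\rho_A$ then says that $C(e_i,e_j)=0$ for $i+j\le c$, and we take $A_t=(1-t)B+tA$.

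Otherwise, for some $i$, the form $A$ is $i$-maximal and not $i$-minimal. Choose $g_0,g_1\in S_i$ such that $g_0B$ and $g_1A$ are $i$-minimal. Lemma~\ref{lem:min}(a) gives $\rho_{g_0B}\le\rho_{g_1A}\le\rho_A$. By induction there is a family $C_t$ joining $g_0B$ to $g_1A$ with $\rho_{C_t}\le\rho_A$. Since $\SL_2$ is generated by unipotent elements, $g_0$ and $g_1$ are joined by a polynomial path $g_t$. Put $A_t=g_t^{-1}C_t$. As $A$ is $i$-maximal, Lemma~\ref{lem:min}(a) gives $\rho_{A_t}\le\rho_A$.
\end{proof}

\begin{prop}\label{prop:K}
If $y\preceq x$ are nilpotent elements of $\X$, then $y\in\overline{Kx}$.
\end{prop}
\begin{proof}
We may assume $V\ne0$. Take $E=V$, with a homogeneous basis ordered by degree. Then $F_a=\bigoplus_{a'\le a}V_{a'}$ equals $E_{\phi(a)}$ for a function $\phi\colon I\to\Z$. Since $\dim V_b=\dim V_{-b}$, the number $c=\phi(b-1)+\phi(-b)$ does not depend on $b$.

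For a nilpotent $z\in\X$, define the form $A^z(u,v)=((1-z)^{-1}u,v)$. Its rank on $F_a\times F_{-b}$ is the rank of $(1-z)^{-1}\colon F_a\to V/F_{b-1}$. This is $r_z(a,b)$ for $a\le b$, and $\dim F_a/F_{b-1}=\phi(a)+\phi(-b)-c$ for $a\ge b$. As the increments of $\rho$ are at most $1$, the form $A^z$ has index $c$. Moreover, $\rho_{A^y}\le\rho_{A^x}$ on $\phi(I)^2$.

The groups $S_i$ with $i\notin\phi(I)$ preserve all the $F_a$. Using them to lower the excess as long as possible, we get a form $B=gA^y$ that is $i$-minimal for all $i\notin\phi(I)$. Applying \eqref{eq:convex} in each variable in turn gives $\rho_B\le\rho_{A^x}$ everywhere. Join $B$ to $A^x$ by Proposition~\ref{prop:family}, and apply $g^{-1}$. We obtain a polynomial family $A_t$ with $A_0=A^y$. For $a\le b$, its rank on $F_a\times F_{-b}$ is at most $r_x(a,b)$, with equality at $t=1$. Up to translation, only finitely many $r_x(a,b)$ are non-zero. So all these equalities hold for small $t\ne0$.

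For small $t$, the form $A_t$ is non-degenerate on each $V_a\times V_{-a}$. These pairings define a new structure $(\,,)_t$ of a periodic space on $V$. Put $R_a=F_a\cap F_{-a}^\perp$, with respect to $A_t$. Since the rank on $F_a\times F_{-a}$ is at most $\dim V_a$, we have $F_a=V_a\oplus R_a$. As $R_a\subset R_{a+1}$, the inclusions $F_a\subset F_{a+1}$ induce an operator $z_t\colon V_a\to V_{a+1}$. The rank of $z_t^{b-a}$ on $V_a$ is $\dim F_a/(F_a\cap R_b)$, which is the rank of $A_t$ on $F_a\times F_{-b}$. Furthermore,
$$(z_tu,v)_t=A_t(u,v)\qquad(u\in V_a,\ v\in V_{-a-1}).$$
So $z_t$ is continuous in $t$, commutes with $T$, is self-adjoint for $(\,,)_t$, and $z_0=y$.

Write $(u,v)_t=(Q_tu,v)$. The operator $Q_t$ is self-adjoint of degree $0$, commutes with $T$, and tends to $1$. Define $Q_t^{1/2}$ by the binomial series. Then $Q_t^{1/2}z_tQ_t^{-1/2}$ lies in $\X$ and tends to $y$. For small $t\ne0$ it lies in $Kx$, by Lemma~\ref{lem:class}(a).
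\end{proof}

\section{Orbits of the connected group}\label{sec:signs}

In this section $y\preceq x$ are nilpotent. Put $d=r_x-r_y$, extended by $0$ to the pairs $a>b$. Since $d(a,a)=0$, we have $\square d(a,b)=d(a-1,b+1)$ for $a>b$. Hence
\begin{equation}\label{eq:box}
\square d\ge-\mu_y\quad\text{on all of } I^2.
\end{equation}
The strip $\Pi=\{(k,l)\in I^2\mid0\le k+l\le n\}$ is a fundamental domain for $\Gamma$. Its \emph{walls} are $k+l=0$ and $k+l=n$. By a \emph{zero} we mean a point of $\Pi$ where $d$ vanishes. Put
$$\Lambda_0(a,b)=\{(k,l)\in\Pi\mid k<a,\ l\le b\},\qquad
\Lambda_{n/2}(a,b)=\{(k,l)\in\Pi\mid k\ge a,\ l>b\}.$$
The symmetry between the poles acts by $(k,l)\mapsto(\frac n2-l,\frac n2-k)$ and interchanges these two kinds of sets. For either pole $p$, a string $[a,b]$ of $y$ is called \emph{$p$-free} if $(a,b)\in\Pi$ and $\Lambda_p(a,b)$ contains no zeros. A string centred at $p$ is $p$-free, because $\Lambda_p(a,b)$ is then empty.

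\begin{lem}\label{lem:free}
An orthogonal pole $p$ is rigid if and only if $y$ has no $p$-free string.
\end{lem}
\begin{proof}
Let $p=0$. For $a+b\ge0$ put $Q(a,b)=\{(k,l)\mid-b\le k<a,\ -a<l\le b\}$. The space $\im y^i\cap\ker y^j\cap V_0$ is spanned by the degree $0$ vectors of the strings that start in degree $\le-i$ and end in degree $<j$. For $i\ge j$ these strings have the form $[-b,-a]$ with $a+b>0$, and the condition says that $(-i,j)\in Q(a,b)$.

The square $Q(a,b)$ and the functions $d$ and $\mu_y$ are invariant under $(k,l)\mapsto(-l,-k)$. Thus $L_0(y)$ is Lagrangian if and only if $d$ vanishes somewhere on $Q(a,b)$ for every string $[a,b]$ of $y$ with $a+b\ge0$ and $a\le0$. The restriction $a\le0$ can be dropped, since $(0,0)\in Q(a,b)$ for $a>0$.

If $a+b>n$, then one of the strings $[a-n,b-n]$ and $[n-b,n-a]$ has a smaller non-negative centre, and its square is contained in $Q(a,b)$. So it suffices to consider $(a,b)\in\Pi$. In that case $\Lambda_0(a,b)$ is the half $k+l\ge0$ of $Q(a,b)$.
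\end{proof}

The next lemma produces intermediate orbits.

\begin{lem}\label{lem:move}
Let the pole $0$ be orthogonal, and let $\Lambda_0(a,b)$ contain no zeros. Assume that one of the following holds:
\begin{enumerate}
\item $0<a+b<n$ and $y$ has a string $[a,b]$;
\item $a+b\ge n$, there are two different strings $[a,n-a]$ and $[n-b,b]$ of $y$, and either $a+b=n$ or $\varepsilon_{n/2}=1$.
\end{enumerate}
Then there is a $z$ with $y\preceq z\preceq x$ that has strings $[a,-a]$ and $[-b,b]$, and such that $r_z-r_y$ coincides on $\Pi$ with the indicator function of $\Lambda_0(a,b)$.
\end{lem}
\begin{proof}
In both cases $b>0$. Since $(0,0)$ is a zero, $a\le0$. Let $\chi$ be the $\Gamma$-invariant extension of the indicator function. Then $0\le\chi\le d$. On the walls we have
\begin{align*}
\square\chi(k,-k)&=\chi(k,-k)+\chi(k-1,1-k)-2\chi(k,1-k),\\
\square\chi(k,n-k)&=\chi(k,n-k)+\chi(k-1,n-k+1)-2\chi(k-1,n-k).
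\end{align*}
At an interior point, all four terms of $\square\chi$ are values at points of $\Pi$. Write $\langle k,l\rangle$ for the indicator of a point. We find that, on $\Pi$,
$$\square\chi=\langle a,-a\rangle+\langle-b,b\rangle-
\begin{cases}\langle a,b\rangle&\text{in case (1)},\\
\langle a,n-a\rangle+\langle n-b,b\rangle&\text{in case (2)}.\end{cases}$$
So $\mu_y+\square\chi$ is non-negative, is supported on $\{k\le l\}$, and satisfies the parity condition of Lemma~\ref{lem:class}(b). The corresponding rank function is $r_y+\chi$, and $\chi(k,k)=0$. Hence $\mu_y+\square\chi=\mu_z$ for some $z\in\X$.
\end{proof}

By symmetry, if $n/2$ is orthogonal, then an $n/2$-free string $[a,b]$ with $0<a+b<n$ can be replaced by $[a,n-a]$ and $[n-b,b]$. This raises the rank function by $1$ on $\Lambda_{n/2}(a,b)$.

To find enough free strings we use a counting argument.

\begin{lem}\label{lem:count}
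Let $C^+=(k^+,l^+)$ and $C^-=(k^-,l^-)$ be zeros with $k^+<k^-$ and $l^-<l^+$. Suppose that the rectangle $[k^+,k^-]\times[l^-,l^+]$ contains no other zeros. Let $M$ be the number of strings $[a,b]$ of $y$ with
$$(a,b)\in\Pi,\qquad k^+<a\le k^-,\qquad l^-\le b<l^+,$$
where strings on the walls are counted with weight $\frac12$. Then $M\ge1$. If $d$ is even on both walls, and $C^+$ and $C^-$ do not lie on one and the same wall, then $M\ge2$.
\end{lem}
\begin{proof}
Put $\tilde d=d$ on $\Pi$, and
$$\tilde d(k,l)=\begin{cases}\frac12\bigl(d(k,-k)+d(-l,l)\bigr)&\text{if }k+l\le0,\\[2pt]
\frac12\bigl(d(k,n-k)+d(n-l,l)\bigr)&\text{if }k+l\ge n.\end{cases}$$
These definitions agree on the walls. The function $\square\tilde d$ equals $\square d$ in the interior of $\Pi$, equals $\frac12\square d$ on the walls, and vanishes outside $\Pi$. Sum it over $k^+<a\le k^-$ and $l^-\le b<l^+$. The sum telescopes, and \eqref{eq:box} gives
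$$M\ge\tilde d(k^+,l^-)+\tilde d(k^-,l^+).$$

If $(k^+,l^-)\in\Pi$, then the first term is at least $1$. Otherwise $k^++l^-<0$, and this term is the mean of the values of $d$ at $(k^+,-k^+)$ and $(-l^-,l^-)$. Both points lie in the rectangle. The former is a zero only if it is $C^+$, and the latter only if it is $C^-$. So the first term is at least $1-s/2$, where $s$ is the number of points $C^\pm$ on the wall $k+l=0$. If $d$ is even on this wall and $s<2$, then the term is at least $1$. The second term is estimated in the same way, using the other wall. Since no point lies on both walls, both assertions follow.
\end{proof}

\begin{prop}\label{prop:inter}
{\rm(a)} If an orthogonal pole $p$ is not rigid, then some $z$ with $y\preceq z\preceq x$ has a string centred at $p$.

{\rm(b)} If both poles are orthogonal and neither is rigid, then there is a chain $y\preceq z\preceq z'\preceq x$ in which one of $z,z'$ has a string centred at $0$, and the other has a string centred at $n/2$.
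\end{prop}
\begin{proof}
We begin with a construction that is used twice. Suppose that a string $[a,b]$ is free for both poles. Then every zero $(k,l)$ is either \emph{upper} ($k<a$ and $l>b$) or \emph{lower} ($k\ge a$ and $l\le b$). Both kinds occur, since $d(k,l)=0$ for large $|l-k|$. Among the upper zeros with the least $l$, let $C^+$ be the one with the greatest $k$. Let $C^-$ be a lower zero such that no other lower zero has $k\le k^-$ and $l\ge l^-$. Then Lemma~\ref{lem:count} applies to $C^\pm$.

(a) Let $p=0$. By Lemma~\ref{lem:free}, there are $0$-free strings. If one of them is centred at $0$, take $z=y$. If one lies in the interior of $\Pi$, use Lemma~\ref{lem:move}(1). So assume that all of them are centred at $n/2$, and let $[a,b]$ be one of them. If $\mu_y(a,b)\ge2$, use Lemma~\ref{lem:move}(2). Otherwise $\varepsilon_{n/2}=1$, by Lemma~\ref{lem:class}(b).

The string $[a,b]$ is free for both poles. Among the lower zeros with the least $k$, let $C^-$ be the one with the greatest $l$. Then $\Lambda_0(a',b')$ contains no zeros whenever $a'\le k^-$ and $b'<l^+$. Hence all strings counted in Lemma~\ref{lem:count} are $0$-free, so they are centred at $n/2$ and have weight $\frac12$. As $M\ge1$, there are two of them, say $[a_1,b_1]$ and $[a_2,b_2]$ with $a_1\le a_2$. Apply Lemma~\ref{lem:move}(2) to $(a_2,b_1)$.

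(b) If $x$ or $y$ has a string centred at one pole, apply (a) to the other pole. So assume that neither has a string centred at a pole. Then the strings containing an interval centred at a pole come in mirror pairs. Thus $r_x$, $r_y$ and $d$ are even on both walls. By (a) and Lemma~\ref{lem:free}, it suffices to find an intermediate $z$ with a string centred at one pole, and with a string that is free for the other pole relative to the pair $(x,z)$.

Suppose first that $y$ has a $0$-free string $[a,b]$ and a different $n/2$-free string $[a',b']$, possibly with the same degrees. If $\Lambda_0(a,b)$ meets $\Lambda_{n/2}(a',b')$, then $a'<a$ and $b'<b$. In that case $[a',b']$ is $0$-free and $[a,b]$ is $n/2$-free, and we interchange the two strings. So we may assume that the two sets are disjoint. Apply Lemma~\ref{lem:move}(1) to $[a,b]$. The string $[a',b']$ survives in $z$ and is still $n/2$-free.

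In the remaining case, a single string $[a,b]$ is free for both poles, and no other string is free for either. Among the lower zeros with the greatest $l$, let $C^-$ be the one with the least $k$. Consider a string $[a',b']$ counted in Lemma~\ref{lem:count}. If $a'\le a$, it is $0$-free, because $b'<l^+$. If $a'\ge a$, it is $n/2$-free, because $b'\ge l^-$. Hence $M\le1$, and so $C^+$ and $C^-$ lie on the same wall.

If this wall is $k+l=0$, then $l^-=-k^-\le-a$. Apply Lemma~\ref{lem:move}(1) to $[a,b]$. The resulting $z$ has a string $[a,-a]$. The set $\Lambda_{n/2}(a,-a)$ contains neither upper nor lower zeros, and it is disjoint from $\Lambda_0(a,b)$. So $[a,-a]$ is $n/2$-free relative to $(x,z)$.

If the wall is $k+l=n$, then $l^+=n-k^+>n-a$. Apply the symmetric version of Lemma~\ref{lem:move}(1). The resulting $z$ has a string $[a,n-a]$. The set $\Lambda_0(a,n-a)$ contains no zeros and is disjoint from $\Lambda_{n/2}(a,b)$. So $[a,n-a]$ is $0$-free relative to $(x,z)$.
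\end{proof}

For any pair $y\preceq x$ in $\X$, put
$$\Sigma(x,y)=\{gK^\circ\in K/K^\circ\mid gy\in\overline{K^\circ x}\}.$$
Let $D\subset K/K^\circ$ be generated by the $\delta_p$ with $p$ orthogonal and not rigid.

\begin{cor}\label{cor:coset}
If $y\preceq x$ are nilpotent, then $\Sigma(x,y)$ contains a coset of $D$.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:K}, the sets $\Sigma$ are non-empty for all comparable nilpotent pairs. If $y\preceq z\preceq x$, then $\Sigma(x,y)\supset\Sigma(x,z)\Sigma(z,z)\Sigma(z,y)$. If $z$ has a string centred at an orthogonal pole $p$, then $1,\delta_p\in\Sigma(z,z)$ by Lemma~\ref{lem:class}(c). Now apply Proposition~\ref{prop:inter}.
\end{proof}

\section{Arbitrary orbits}\label{sec:all}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $y\preceq x$. Which of the conditions (A)--(C) apply depends only on the $K$-orbits of $x$ and $y$. Attach to each applicable condition a character of $K/K^\circ$: it is $\det_p$ for (A) and (B), and $\det_0\det_{n/2}$ for (C). If a condition holds both for $y$ and for $gy$, then its character is trivial on $g$. Indeed, otherwise $g$ would change the family, or the sign of a non-zero Pfaffian or determinant. Let $\Delta$ be the common kernel of these characters.

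It suffices to show that $\Sigma(x,y)$ contains a coset $g\Delta$. Then (i) follows, in view of Lemma~\ref{lem:nec}. By the same lemma, (A)--(C) hold for $gy$. If they also hold for $y$, then $g\in\Delta$, so $1\in\Sigma(x,y)$, and (ii) follows.

If $x$ is nilpotent, then (A) applies exactly at the rigid poles. So $\Delta=D$, and we are done by Corollary~\ref{cor:coset}. Assume that $x$ is not nilpotent.

Let $f(t)$ equal $0$ near $0$, and equal $(\lambda/t)^{1/n}$ near each non-zero eigenvalue $\lambda$ of $X_x$, with $f(\lambda)=1$. Since $f(\eta t)=f(t)$, the semisimple parts $xf(X_x)$ and $yf(X_y)$ lie in $\X$. Up to an automorphism of degree $0$ commuting with $T$, they are determined by the dimensions of the generalised eigenspaces. By Lemma~\ref{lem:class}(a), we may replace $y$ by a $K$-conjugate so that both are equal to one element $s$. Then $x$ and $y$ have the same decomposition $V=V'\oplus V''$, and we can degenerate the two parts separately. On $V'$, Corollary~\ref{cor:coset} provides a coset of $D$.

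On $V''$ we have $z=s(1+u_z)$ for $z=x,y$, where $u_z=f(X_z)^{-1}-1$ is nilpotent and self-adjoint. On the $\lambda$-eigenspace of $X_s$, the operator $u_z$ is the product of $X_z-\lambda$ and an invertible polynomial in $X_z$. Fix $a\in I$, and let $U_\lambda$ be the $\lambda$-eigenspace of $X_s$ in $V''_a$. The $\varepsilon$-symmetric form $(s^{-2a}v,v')$ on $V_a''$ pairs $U_\lambda$ with $U_{\eta\lambda}$. Operators of degree $0$ on $V''$ commuting with $s$ and $T$ correspond to tuples of operators on the $U_\lambda$. This correspondence respects adjoints, and such an operator has the same determinant on every component of $V''$.

Let $\eta=-1$. The isometries among these operators form the product of the groups $\GL(U_\lambda)$, one for each pair $\pm\lambda$. By the description of closures of nilpotent conjugacy classes of matrices \cite{Ge}, the inequalities $\kappa_y\ge\kappa_x$ imply that $u_x$ degenerates to $u_y$ under this group. So $\Sigma(x,y)$ contains a coset of $D$. Finally, $\Delta\subset D$ because of (B).

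Let $\eta=1$. Each $U_\lambda$ defines a periodic space with $n=1$, $I=\Z$ and $\eta=1$, for which $\X$ is the space of self-adjoint operators on $U_\lambda$. Corollary~\ref{cor:coset} applies to the restrictions of $u_x$ and $u_y$. In particular, $\Sigma(x,y)$ contains a coset of $D$. If $V$ has no orthogonal pole, we are done. Otherwise $\varepsilon=1$, and there are two cases.

If the pole $0$ is rigid on every $U_\lambda$, then $\widehat L_p(y)$ is Lagrangian in $V_p$ for every rigid pole $p$ of $V$. So $\Delta\subset D$ because of (A).

Suppose that the pole $0$ is not rigid on some $U_\lambda$. A reflection of this $U_\lambda$ lies in the component $\delta=\prod_p\delta_p$ of $K$, where the product is over the orthogonal poles. Hence $\Sigma(x,y)$ contains a coset of the group generated by $D$ and $\delta$. This group is all of $K/K^\circ$ unless both poles are rigid. In that case it is $\{1,\delta\}$, which contains $\Delta$ because of (C).
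\end{proof}

\section{The main algorithm}

We assume that a classical $\theta$-representation is given in its matrix model. That is, $x$ and $y$ are given by rational matrices of the maps $V_a\to V_{a+1}$ over one period, together with rational matrices of the pairings. For inner automorphisms of $\mathfrak{sl}_N$ the model is the same, but there is no form and there are no poles. For each non-classical $\theta$-representation we fix a basis defined over $\Q$, and $x$ and $y$ are given by rational coordinates.

\begin{alg}
Input: two elements $x,y$ of a classical $\theta$-representation.\\
Output: {\sc true} if $y\in\overline{G_0x}$, and {\sc false} if not.
\begin{enumerate}
\item Compute $r_x$, $r_y$, $\kappa_x$ and $\kappa_y$. If $y\not\preceq x$, return {\sc false}.
\item For each orthogonal pole $p$, compute $L_p(z)$ and $\widehat L_p(z)$ for $z=x,y$.
\item If some $\widehat L_p(y)$ is Lagrangian in $V_p$, and $\widehat L_p(x)\cap\widehat L_p(y)$ has odd codimension in it, return {\sc false}.
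\item If (B) or (C) applies and fails, return {\sc false}. Otherwise return {\sc true}.
\end{enumerate}
\end{alg}

\begin{thm}\label{thm:poly}
There is a deterministic algorithm which, given a $\theta$-representation of a simple Lie algebra and elements $x,y\in\g_1$, decides whether $y\in\overline{G_0x}$ in time polynomial in the bit length of the input.
\end{thm}
\begin{proof}
In the classical case we use the algorithm above. Two Lagrangian subspaces belong to the same family exactly when their intersection has even codimension in each. In step (3), $\widehat L_p(x)$ is Lagrangian, because (A) holds for some $K$-conjugate of $y$. So the output is correct by Lemma~\ref{lem:model} and Theorem~\ref{thm:main}. For inner automorphisms of $\mathfrak{sl}_N$ only step (1) is needed, by \cite{Ke} for the nilpotent part and \cite{Ge} for the invertible part.

Kernels and images of powers stabilise by the exponent $N$, so only $i,j\le N$ matter. The eigenvalues need not be computed. Instead, factor the characteristic polynomials of $X_x$ and $X_y$ over $\Q$, which takes polynomial time \cite{LLL}. If $\lambda$ is a root of an irreducible factor $q$, then $\kappa_z(\lambda,i)\deg q$ is the dimension of $\ker q(X_z)^i$ on $V_a$. The summands of $\widehat L_p(z)$ belonging to the roots of $q$ add up to $\im q(X_z)^i\cap\ker q(X_z)^j\cap V_p$. What remains is a polynomial number of computations of kernels, images, determinants and Pfaffians of rational matrices of polynomial bit length.

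There are finitely many non-classical $\theta$-representations. Indeed, up to conjugacy $\theta$ is the product of a diagram automorphism and an element of a fixed torus commuting with it. So $\g_0$ and $\g_1$ are sums of subspaces from a finite list. For each of these representations, the set $\{(x,y)\mid y\in\overline{G_0x}\}$ is the fibrewise closure of a constructible set. It is therefore constructible, and it is defined over $\Q$. Membership in it is decided by evaluating a fixed finite list of polynomials.
\end{proof}

\section{Examples}

\subsection{The formula for $\mathfrak{sl}_2$.}
Take the adjoint representation, and put $t=\alpha(\xi)$ for the positive root $\alpha$. Then
$$F_0=2(2-t)(2+t),\qquad F_{\alpha^\vee}=\frac{2(2+t)}{t}-\frac{2(2-t)}{t}=4.$$
The two characteristics correspond to $t=0$ and $t=2$. The only vanishing value is $F_0(\alpha^\vee)$, in agreement with Theorem~\ref{thm:formula}.

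\subsection{A grading of $\mathfrak{so}_{16}$.}
Consider the $\Z$-grading with $\dim V_a=4-|a|$ for $|a|\le3$. Here $n$ is large, and $0$ is the only orthogonal pole. Let $x$, $y$ and $y'$ have the following strings, together with their images under $\Gamma$:
$$x\colon\ [-2,3],\ [0,1];\qquad y\colon\ [-1,3],\ [0,2];\qquad y'\colon\ [0,3],\ [-1,2].$$
Then $y'\preceq y\preceq x$, and each of the three $K$-orbits consists of two $G_0$-orbits.

For the pair $(x,y)$, the points $(-3,3)\in\Lambda_0(-1,3)$ and $(-1,1)\in\Lambda_0(0,2)$ are zeros, so the pole is rigid. For the pair $(x,y')$, the set $\Lambda_0(-1,2)$ is the single point $(-2,2)$, where $d=2$, so the pole is not rigid. Hence $\overline{G_0x}$ contains exactly one of the two $G_0$-orbits in $Ky$, and both of the $G_0$-orbits in $Ky'$.

\end{document}
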